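\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{sbi}{Slice-Bennequin Inequality}
\newtheorem*{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{definition}{\scshape{Definition}}

\def\F{{\mathbb F}_2}
\def\cF{{\mathcal F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\title{Track knots and polynomial degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of Baader's formula for the
4-genus, clasp number, genus and Gordian number of track knots, including the
slice-Bennequin inequality on which it rests. A surface in the 4-ball produces
a non-zero polynomial over $\F$, and the inequality says that its degree is
not negative. No homology group is computed and no map for the third
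Reidemeister move has to be checked.
\end{abstract}

\maketitle

\section{Introduction}

The Gordian number of a knot built from an immersed plane curve can often be
read off the double points of that curve. Norbert A'Campo proved this for
divides \cite{AC}, William Gibson and Masaharu Ishikawa for free divides
\cite{GI}. Sebastian Baader introduced track knots and obtained a formula of
the same kind, which is Theorem~1 below \cite{Ba}.

Baader's upper bounds are elementary. For the lower bound he quotes the
slice-Bennequin inequality, and that is where the difficulty lies. Lee Rudolph
\cite{Ru1,Ru2} derived the inequality from the gauge theory of Kronheimer and
Mrowka \cite{KM}. It also follows from knot Floer homology \cite{Li} and its
version for grid diagrams \cite{Sa,OSS}. The simplest proofs known to us are
those of Olga Plamenevskaya \cite{Pl} and Alexander Shumakovitch \cite{Sh}.
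They rest on the invariance of Khovanov homology \cite{Kh}, on Eun Soo Lee's
computation of its deformation \cite{Le}, and on Jacob Rasmussen's study of
Lee's generators under Reidemeister moves and cobordisms \cite{Ra}.

We prove Baader's theorem without quoting any of these results. The gain over
the proofs just mentioned has two sources. First, we carry a single cycle
along a surface and evaluate it at the Seifert smoothing. This makes Lee's
theorem and the theory of Rasmussen's invariant unnecessary. Second, we
replace the third Reidemeister move by the birth of a circle lying over a
crossing, one saddle and two moves of the second kind. Apart from a few lines
on kinks, only one local calculation remains, that of Lemma~2. The outside
input is Reidemeister's theorem and elementary Morse theory.

Many ingredients are borrowed. Section~2 follows Baader. Up to mirror image
and grading shifts, the complex of Section~3 is Dror Bar-Natan's complex in
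characteristic two \cite{BN}, written in the basis used by Paul Turner
\cite{Tu}. Its local description is a variant of the edge colourings of
\cite{We,BM} and of the source-sink orientations of \cite{Ma}. The map in
Lemma~2 is the usual one \cite{Kh,BN}. The idea of counting orientations of a
surface is Rasmussen's, and the resulting filtration on functions of
orientations was studied by John Pardon \cite{Pa}. The closest precedent for
our treatment of the third move is due to Baldwin, Hedden and Lobb \cite{BHL},
who use handle attachments to transfer Reidemeister moves to diagrams of
unlinks. Their argument takes Khovanov's Reidemeister maps as given. We know
of no earlier source for the argument through Lemma~3.

\smallskip
Let $\Gamma$ be the image of a generic immersion of $[0,1]$ into the plane,
with the following labels.

\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
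\item The four corners at each double point carry signs whose sum is
non-negative. In cyclic order, the possible patterns are
$$a=(+,-,+,-),\qquad b=(+,+,-,-),$$
$$c=(+,+,+,-),\qquad d=(+,+,+,+).$$
\item Points $p_1,\ldots,p_r$ are marked on the edges of $\Gamma$, so that
every component of $\Gamma-\{p_1,\ldots,p_r\}$ is simply connected.
\end{enumerate}

Thicken $\Gamma$ to a narrow band and take its oriented boundary. Each double
point yields four crossings, to which we give the signs of the corners. At
each marked point, give the band a full twist with two positive crossings.
Call the resulting diagram $E_\Gamma$.

\begin{definition}[Baader]
A \emph{track knot} is a knot with a diagram of the form $E_\Gamma$.
\end{definition}

\section{Slice and Gordian Numbers}

For a knot $K$ we write $g(K)$ for the genus, $g^*(K)$ for the smooth 4-genus
and $u(K)$ for the Gordian (unknotting) number. The clasp number $c_s(K)$ is
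the least number of double points of a generically immersed disk in $B^4$ with
boundary $K$. A crossing change traces out an annulus with one double point, a
double point can be traded for a handle, and a Seifert surface can be pushed
into $B^4$. Hence
\begin{equation}\label{basic}
g^*(K)\leqslant c_s(K)\leqslant u(K),\qquad g^*(K)\leqslant g(K).
\end{equation}

Let $K$ be the knot of $E_\Gamma$, and let $\Gamma$ have $A$, $B$, $C$, $D$
double points of types $a$, $b$, $c$, $d$.

\begin{theorem}[Baader]
We have $g^*(K)=c_s(K)=C+2D$. If $B=0$, then also $g(K)=u(K)=C+2D$.
\end{theorem}

\begin{proof}[\rm{Proof}]
We begin with the upper bounds. Lift the band to an immersed disk in 3-space
with boundary $K$, as follows. Near a double point the band consists of two
strips $|x|\leqslant1$ and $|y|\leqslant1$. Put one at height $0$ and the
other at height $f(x,y)$. Up to a common factor $\pm1$, the crossings at the
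corners of the square $[-1,1]^2$ have the signs of $xyf(x,y)$. So, up to
symmetries of the square and the sign of $f$, the types $a$, $b$, $c$, $d$ are
realized by
$$f=1,\qquad f=x,\qquad f=x+y-1,\qquad f=(x+y)^2-1.$$
The strips meet along the zero set of $f$ in the square. This set is,
respectively, empty, a ribbon arc, a clasp arc, and two clasp arcs.

Change the crossing at the corner cut off by each clasp arc. These $C+2D$
changes turn the types $c$ and $d$ into type $a$. The new knot bounds a disk
with $B$ ribbon arcs and no other singularities. Each ribbon arc is interior
to one of its two sheets, and disappears when we push that sheet locally into
$B^4$. Thus the new knot is slice, and $c_s(K)\leqslant C+2D$.

If $B=0$, the new knot is trivial, so $u(K)\leqslant C+2D$. In this case, slit
the original disk along both preimages of every clasp arc; it is still a disk.
Reglue the lips crosswise, respecting the orientation, and round the corners.
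This gives a connected Seifert surface for $K$. At each clasp, four edges with
six end points become two edges with two end points, so the Euler
characteristic drops by~$2$. Hence $g(K)\leqslant C+2D$.

\smallskip
By \eqref{basic}, it remains to show $g^*(K)\geqslant C+2D$. Write $w(E)$ for
the writhe of an oriented diagram $E$ and $s(E)$ for its number of Seifert
circles. Sections 3 to 5 prove the following statement from scratch.

\begin{sbi}
Let $\Sigma\subset B^4$ be a compact, oriented, smoothly and properly embedded
surface without closed components, and let $E$ be a diagram of
$\partial\Sigma$. Then $\chi(\Sigma)\leqslant s(E)-w(E)$.
\end{sbi}

Adding up signs gives $w(E_\Gamma)=2C+4D+2r$. Put $N=A+B+C+D$. There is one
small Seifert circle at each double point and one at each marked point. The
others bound a neighbourhood of the forest obtained by cutting $\Gamma$ at the
marked points. Since $\chi(\Gamma)=1-N$, this forest consists of $1-N+r$
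trees. Therefore $s(E_\Gamma)=2r+1$, and $1-2g^*(K)\leqslant 1-2C-4D$.
\end{proof}

\section{States and Weights}

Let $E$ be an unoriented link diagram in the plane. Orienting the two strands
at a crossing determines a sign and an oriented smoothing, and reversing one
strand changes both. So we may call the two smoothings of a crossing
\emph{positive} and \emph{negative}. For a smoothing $v$ of all crossings, let
$n(v)$ be its number of circles. Its \emph{height} $h(v)$ is the sum of
$+\frac12$ for each positively smoothed crossing and $-\frac12$ for each
negatively smoothed one.

\begin{definition}
A \emph{state} of $E$ is a smoothing of all crossings together with an
orientation of each of its circles. We denote by $\cF(E)$ the space of
$\F$-valued functions on the set of states.
\end{definition}

A state orients the four ends at each crossing, and there are two
possibilities. At a \emph{straight} crossing the orientations continue along
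both strands, and they determine the smoothing. At a \emph{free} crossing the
ends point alternately in and out, and both smoothings fit. The states in
which all crossings are straight are the Seifert smoothings of the
orientations of $E$. Restricting $f\in\cF(E)$ to them gives a function
$\eps f$ on the set of orientations of $E$.

For a crossing $x$ and a state $\sigma$ in which $x$ is free and positively
smoothed, put $(d_xf)(\sigma)=f(\sigma')$, where $\sigma'$ is $\sigma$ with
the smoothing at $x$ switched. On all other states put $d_xf=0$. The maps
$d_x$ commute and have square zero, so $d=\sum_x d_x$ satisfies
$$d^2=0,\qquad \eps d=0.$$
We call $f$ a \emph{cycle} if $df=0$.

Fix a smoothing $v$ and name the two orientations of each circle $0$ and $1$.
Then $f$ restricts to a multilinear polynomial $f_v$ in $n(v)$ variables,
whose degree does not depend on the naming. The \emph{weight} of $f$ is
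$$\wt f=\min_{f_v\neq0}\,\bigl(h(v)+n(v)-2\deg f_v\bigr),\qquad \wt 0=\infty.$$
The functions of weight at least $q$ form a subspace. Put
$$V^q(E)=\{\eps f \mid df=0,\ \wt f\geqslant q\}.$$
Suppose that $\eps f\in V^q(E)$ does not vanish at an orientation $o$. Then
$f_v\neq0$ for the Seifert smoothing $v$ of $o$, so $\deg f_v\geqslant0$. With
$s$ and $w$ computed for $o$, this gives
\begin{equation}\label{degree}
q\leqslant s(E)+\tfrac12\,w(E).
\end{equation}

Let $O$ be a small circle disjoint from $E$. We need three operations.

\begin{enumerate}
\item[$\bullet$] \emph{Birth}, $\iota\colon\cF(E)\to\cF(E\sqcup O)$. The
function $\iota f$ is $f$, independent of the orientation of $O$.

\item[$\bullet$] \emph{Death}, $\pi\colon\cF(E\sqcup O)\to\cF(E)$. We sum over
the two orientations of $O$.

\item[$\bullet$] \emph{Saddle}, $\mu\colon\cF(E)\to\cF(E')$. Here $E$ and $E'$
agree outside a disk, in which they join four ends by disjoint arcs in the two
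possible ways. If the ends point alternately in and out in a state of $E'$,
then $\mu f$ takes the value of $f$ at the state of $E$ which agrees with it
outside the disk. Otherwise $\mu f$ takes the value $0$.
\end{enumerate}

The same rules define $\iota$, $\pi$, $\mu$ on functions of orientations. Note
that $d_x$ is the saddle from the negative to the positive smoothing of $x$.

\begin{lemma}
The maps $\iota$, $\pi$, $\mu$ commute with $d$ and $\eps$. Births and deaths
raise the weight by at least $1$, saddles lower it by at most $1$, and $d_x$
does not lower it. In particular, $\iota$ and $\pi$ map $V^q$ to $V^{q+1}$,
and $\mu$ maps $V^q$ to $V^{q-1}$.
\end{lemma}

\begin{proof}[\rm{Proof}]
The three operations change neither the smoothing nor the orientations at any
crossing, which gives the first claim. Now fix a smoothing. A birth adds a
circle and keeps the degree. A death removes a circle and extracts the
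coefficient of its variable, so the degree drops by at least $1$.

A saddle in the plane merges two circles or splits one. A merge removes a
circle and, for a suitable naming, sets two variables equal; the degree does
not grow. A split adds a circle. If $\xi$, $\eta$ are the variables of the two
new circles, then for a suitable naming it multiplies $f_v(\xi,\ldots)$ by
$1+\xi+\eta$; the degree grows by at most $1$. Finally, $d_x$ is a saddle
which also raises the height by $1$.
\end{proof}

\section{Reidemeister Moves}

If two diagrams differ by a Reidemeister move, we identify their sets of
orientations in the natural way.

\begin{proposition}
If a Reidemeister move turns $E$ into $E'$ and changes the writhe by
$\delta\in\{-1,0,1\}$, then $V^q(E)\subset V^{q+3\delta/2}(E')$.
\end{proposition}

We start with the second move.

\begin{lemma}
Let $E'$ arise from $E$ by a second Reidemeister move creating two crossings.
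There is a linear map $j\colon\cF(E)\to\cF(E')$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item We have $dj=jd$ and $\eps j=\eps$. The map $j$ preserves heights and
does not lower weights.
\item Every cycle of weight $\geqslant q$ in $\cF(E')$ can be written as
$jy+dk$, where $y$ is a cycle and $y$, $k$ have weight $\geqslant q$.
\end{enumerate}
In particular, $V^q(E)=V^q(E')$.
\end{lemma}

\begin{proof}[\rm{Proof}]
Let $E^*$ arise from $E$ by a saddle between the two strands. However these
strands are oriented, the new crossings have opposite signs. So their two
mixed smoothings are the oriented ones: $E$ for parallel strands and
$E^*\sqcup O$ for antiparallel strands. The smoothings $(-,-)$ and $(+,+)$
both give $E^*$. Accordingly, we write an element of $\cF(E')$ as
$$f=(f_-,y,t,f_+)\in\cF(E^*)\oplus\cF(E)\oplus\cF(E^*\sqcup O)\oplus\cF(E^*).$$
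Its weight is $\min\{\wt f_--1,\ \wt y,\ \wt t,\ \wt f_++1\}$, and
$$df=(df_-,\ \ dy+\mu f_-,\ \ dt+\Delta f_-,\ \ df_++\mu y+mt).$$
Here $\mu$ denotes the saddles between $E$ and $E^*$, the saddle $\Delta$
splits off $O$, and the saddle $m$ absorbs $O$. From the definitions,
$$\pi\Delta=\mathrm{id},\qquad m\iota=\mathrm{id},\qquad
\ker\pi=\operatorname{im}\iota.$$

Put $jy=(0,y,\iota\mu y,0)$. Then $dj=jd$, since $m\iota=\mathrm{id}$. Heights
are preserved, and by Lemma~1 the weight is not lowered. Given an orientation,
$\eps jy$ is read from the entry $y$ if the strands are parallel, and from the
entry $\iota\mu y$ if they are antiparallel. In both cases it equals $\eps y$.
This proves (i).

Let $f$ be a cycle of weight $\geqslant q$. By Lemma~1,
$k=(\pi t,0,\iota f_+,0)$ has weight $\geqslant q$. After replacing $f$ by
$f+dk$, we have $\pi t=0$ and $f_+=0$. Apply $\pi$ to the third entry of
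$df=0$; this gives $f_-=0$. The second entry now reads $dy=0$ and the fourth
reads $mt=\mu y$. As $t$ lies in the image of $\iota$, we get
$t=\iota mt=\iota\mu y$. Thus $f=jy$, which proves (ii).
\end{proof}

The next lemma lets a new circle be born around a crossing.

\begin{lemma}
Let $\gamma$ be a small circle which surrounds a crossing of $E$ and passes
over its four ends. Identify the orientations of $\gamma$ with those of $O$.
Then $V^q(E\sqcup O)\subset V^q(E\cup\gamma)$.
\end{lemma}

\begin{proof}[\rm{Proof}]
On $\cF(E\cup\gamma)$ write $d=d'+d''$, where $d'$ is the sum of the $d_x$
over the four crossings on $\gamma$. Call the contribution of these four
crossings to the height the \emph{level}. It is an integer between $-2$ and
$2$, raised by one under $d'$ and preserved by $d''$.

The states in which these four crossings are straight correspond to the states
of $E\sqcup O$. They have level $0$, because the two crossings of $\gamma$
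with either arc of the smoothed crossing have opposite signs. Restriction to
them defines a map $\rho\colon\cF(E\cup\gamma)\to\cF(E\sqcup O)$ with
$$\rho d'=0,\qquad \rho d''=d\rho,\qquad \eps\rho=\eps.$$

For a smoothing $v$ of $E$, let $E_v$ be the resulting diagram without
crossings. We have
$$\cF(E\cup\gamma)=\bigoplus_v\cF(E_v\cup\gamma),\qquad
\cF(E\sqcup O)=\bigoplus_v\cF(E_v\sqcup O),$$
with weights shifted by $h(v)$ in both sums. On each summand, $d'$ and $\rho$
are the maps $d$ and $\eps$ of the diagram $E_v\cup\gamma$. This diagram
arises from $E_v\sqcup O$ by two second Reidemeister moves. Applying Lemma~2
twice to each summand gives a map $J\colon\cF(E\sqcup O)\to\cF(E\cup\gamma)$
which lands in level $0$, does not lower weights, and satisfies $d'J=0$ and
$\rho J=\mathrm{id}$. Moreover, every $f$ of weight $\geqslant q$ with $d'f=0$
has the form $Jy+d'k$ with $\wt k\geqslant q$. Applying $\rho$ shows
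$y=\rho f$. Keeping only the relevant level of $k$, we obtain:

\smallskip
\begin{itemize}
\item[$(*)$] If $f$ has level $\ell$ and weight $\geqslant q$, and if $d'f=0$
and $\rho f=0$, then $f=d'k$ for some $k$ of level $\ell-1$ and weight
$\geqslant q$.
\end{itemize}
\smallskip

Now let $z\in\cF(E\sqcup O)$ be a cycle of weight $\geqslant q$, and put
$z_0=Jz$. Then $d'd''z_0=0$ and $\rho d''z_0=dz=0$. By $(*)$ we have
$d''z_0=d'z_1$ with $z_1$ of level $-1$. Next, $d'd''z_1=d''d''z_0=0$, and
$\rho$ vanishes in negative levels. So $d''z_1=d'z_2$ with $z_2$ of level
$-2$. The same step gives $d''z_2=0$, as there is no level $-3$. Hence
$z_0+z_1+z_2$ is a cycle of weight $\geqslant q$. Its image under $\rho$ is
$z$, so its image under $\eps$ is $\eps z$.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,
  over/.style={preaction={draw,white,line width=5pt},thick}]
\foreach \s in {0,4.5,9}{
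  \begin{scope}[xshift=\s cm]
  \draw (-1.2,1.2)--(1.2,-1.2);
  \draw[preaction={draw,white,line width=5pt}] (-1.2,-1.2)--(1.2,1.2);
  \end{scope}}
\draw[over] (-1.5,-0.9)--(1.5,-0.9);
\draw[over] (0,0) circle (0.55);
\node at (-1.35,-1.4) {\small $1$};
\node at (1.35,-1.4) {\small $2$};
\node at (1.35,1.4) {\small $3$};
\node at (-1.35,1.4) {\small $4$};
\node at (0,0.85) {$\gamma$};
\node at (0,-1.2) {$\alpha$};
\node at (2.25,0) {$\longrightarrow$};
\begin{scope}[xshift=4.5cm]
\draw[over] (-1.5,-0.9)--(-0.3,-0.9)
  .. controls (-0.1,-0.9) and (-0.1,-0.56) .. (245:0.55)
  arc (245:-65:0.55)
  .. controls (0.1,-0.56) and (0.1,-0.9) .. (0.3,-0.9)--(1.5,-0.9);
\end{scope}
\node at (6.75,0) {$\longrightarrow$};
\begin{scope}[xshift=9cm]
\draw[over] (-1.5,-0.9) .. controls (-1.3,1.1) and (1.3,1.1) .. (1.5,-0.9);
\end{scope}
\end{tikzpicture}
\caption{A saddle, followed by two second moves}
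\end{figure}

\begin{proof}[\rm{Proof of the Proposition}]
Lemma~2 settles the second move in both directions.

\smallskip
In a third move, the top strand $\alpha$ slides over a crossing of the other
two strands. Number the ends of this crossing cyclically, so that $\alpha$
crosses the ends $1$, $2$ in $E$ and the ends $4$, $3$ in $E'$. Surround the
crossing by a circle $\gamma$ as in Lemma~3, disjoint from $\alpha$, and join
$\gamma$ to $\alpha$ by a saddle between the ends $1$ and $2$ (Figure~1). The
new strand passes over the ends $1,1,4,3,2,2$ in this order, and two second
moves turn the diagram into $E'$.

Let $\varphi\in V^q(E)$. Lemmas 1 and 3 give
$\iota\varphi\in V^{q+1}(E\cup\gamma)$. Lemmas 1 and 2 then give
$\mu\iota\varphi\in V^q(E')$. Since the saddle absorbs the new circle,
$\mu\iota\varphi=\varphi$.

\smallskip
For the first move, let $E^+$ be $E$ with a positive kink at a crossing $x$.
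The positive smoothing of $x$ gives $E\sqcup O$. If $y\in\cF(E)$ is a cycle,
then $\iota y$, extended by zero to the negative smoothing of $x$, is a cycle
in $\cF(E^+)$. It has the same image under $\eps$, and its weight is at least
$\wt y+1+\frac12$. Thus $V^q(E)\subset V^{q+3/2}(E^+)$.

Conversely, the states of $E^+$ in which $x$ is straight correspond to the
states of $E$. In them $x$ is positively smoothed, and the orientation of $O$
is determined by that of the adjacent arc. Restriction to these states
commutes with $d$ and $\eps$. It lowers $n$ by $1$ and $h$ by $\frac12$, and
does not raise degrees. Thus $V^q(E^+)\subset V^{q-3/2}(E)$.

Finally, a negative kink is created by pushing one side of a hairpin over the
other with a second move, so that the crossing next to the tip is positive,
and then removing that positive kink. The reverse sequence removes a negative
kink.
\end{proof}

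\section{Surfaces in the 4-Ball}

\begin{proof}[\rm{Proof of the slice-Bennequin inequality}]
Perturb $\Sigma$ so that it misses the centre of $B^4$ and the radius is a
Morse function on it. Together with Reidemeister's theorem, this gives the
usual movie of $\Sigma$ (see \cite{CS}): there are surfaces
$$\emptyset=\Sigma_0\subset\Sigma_1\subset\cdots\subset\Sigma_M=\Sigma$$
and diagrams $E_i$ of $\partial\Sigma_i$, with $E_M=E$, such that each step is
of one of the following kinds.
\begin{enumerate}
\item[$\bullet$] A planar isotopy or Reidemeister move; the surface gains a
collar.
\item[$\bullet$] A birth, a death or a saddle; the surface gains a disjoint
disk, a cap or a band, respectively.
\end{enumerate}

Let $w_i$ be the writhe of $E_i$ for the orientation inherited from $\Sigma$.
For any orientation $o$ of $E_i$, let $\varphi_i(o)\in\F$ be the number,
modulo $2$, of orientations of $\Sigma_i$ which induce $o$. We claim that
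\begin{equation}\label{claim}
\varphi_i\in V^{q_i}(E_i),\qquad\text{where }
q_i=\chi(\Sigma_i)+\tfrac32\,w_i.
\end{equation}

The empty diagram has one state, and $\varphi_0=1$ has weight $0$. A
Reidemeister move changes neither $\varphi_i$ nor $\chi(\Sigma_i)$, so it
preserves \eqref{claim} by the Proposition.

Births, deaths and saddles keep the writhe, and change the Euler
characteristic by $1$, $1$ and $-1$. A new disk can be oriented either way. An
orientation extends uniquely over a cap. It extends over a band if and only if
the four ends point alternately in and out, and then uniquely. So in these
three cases $\varphi_{i+1}$ equals $\iota\varphi_i$, $\pi\varphi_i$ and
$\mu\varphi_i$, respectively, and Lemma~1 preserves \eqref{claim}.

Since $\Sigma$ has no closed components, exactly one of its orientations
induces the given orientation $o$ of $E$. Hence $\varphi_M(o)=1$, and
\eqref{degree} yields
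$$\chi(\Sigma)+\tfrac32\,w(E)\leqslant s(E)+\tfrac12\,w(E).$$
This is the slice-Bennequin inequality, and the proof of Theorem~1 is
complete.
\end{proof}

\end{document}
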